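\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Complete monotonicity of solitary waves]{Complete monotonicity and sharp decay of solitary wave solutions to the Whitham equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q53, 35B06, 35B40, 26A48, 45K05}
\keywords{Nonlocal equation; solitary waves; complete monotonicity; sharp decay.}

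\begin{abstract}
We show that every supercritical solitary wave $\phi$ of the Whitham equation, smooth or cusped, is symmetric and monotone to all orders in the following sense. If $\delta$ is its decay rate and its crest lies at the origin, then $\cosh^2(\kappa x)\phi(x)$ is a completely monotone function of $\sinh^2(\kappa x)$ exactly when $\kappa\le\delta/2$. In particular, the wave is a mixture of Gaussians, and its quotient by the KdV profile $\sech^2(\delta x/2)$ decreases strictly to a positive limit. This profile is optimal, and it describes all waves with two-sided bounds that are uniform in position and amplitude. The corresponding sign patterns for derivatives with respect to $x$ are shown to be false.
\end{abstract}
\maketitle

\section{Introduction}

Long gravity waves of small amplitude on shallow water are classically modeled by the Korteweg--de Vries equation (KdV). Its solitary waves are explicit: the one with decay rate $\delta$ is a multiple of $\sech^2(\delta x/2)$. Whitham \cite{W} proposed to keep the nonlinearity of this model and to restore the full linear dispersion of the Euler equations. In normalized variables this leads to
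\begin{equation}\label{W}
u_t+2uu_x+K*u_x=0,\qquad \widehat K(\xi)=m(\xi):=\Big(\frac{\tanh\xi}{\xi}\Big)^{\frac12}.
\end{equation}
The solitary waves $u=\phi(x-ct)$ of \eqref{W} are not explicit. They range from small waves of KdV type to cusped waves of height $\frac c2$.

Bruell, Ehrnstr\"om and Pei \cite{BEP} showed that supercritical solitary waves, those with $c>1$, decay exponentially, and that they are symmetric and monotone on each side of the crest. Our aim is to replace these statements by a single, sharp one. Let $\delta\in(0,\frac\pi2)$ solve $\tan\delta=c^2\delta$. We prove that, after a translation, every supercritical solitary wave has the form
\begin{equation}\label{intro}
\phi(x)=\sech^2\Big(\frac{\delta x}{2}\Big)\int_{[0,\infty)}e^{-t\sinh^2(\delta x/2)}\dd\mu(t)
\end{equation}
for a finite positive measure $\mu$. This amounts to one differential inequality of every order. The first of them improves $\phi'\le0$ to
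\[
\phi'(x)<-\delta\tanh(\delta x/2)\,\phi(x),\qquad x>0,
\]
where the KdV soliton gives equality. It also follows that $\phi$ is a mixture of centered Gaussians, and that
\begin{equation}\label{intro2}
e^{-C(c-1)}\le\frac{\phi(x)}{\frac32(c-1)\sech^2(\delta x/2)}\le e^{C(c-1)}
\end{equation}
with one constant $C$ for all waves and all $x\in\R$. The wave need not be small or smooth, nor belong to a particular solution branch.

\medskip

Let us place this among earlier results. Small solitary waves were constructed in \cite{EGW,SW}, where they are shown to be close to the KdV soliton in Sobolev norms. Large ones were obtained in \cite{TWW,ENW,AES}, and the families in \cite{TWW,ENW} reach a highest wave. Numerically, large periodic Whitham waves are narrower than those of KdV \cite{EK}; formula \eqref{intro} gives a precise solitary counterpart of this observation. The closest predecessors of our work are \cite{BEP} and the paper of Arnesen \cite{A}, who identified $\delta$ as the exact decay rate and treated more general equations. As noted in \cite{BP}, the symmetry proof of \cite{BEP} needs an extra assumption for waves reaching $\frac c2$, and in \cite{TWW} the result is quoted for $\sup\phi<\frac c2$. For highest waves, the crest asymptotics of $\phi$ and $\phi'$ are found in \cite{EMV} and those of all derivatives in \cite{L}. A computer-assisted proof of convexity for a highest periodic wave is given in \cite{EGV}.

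\medskip

The paper is organized as follows. Section~\ref{S2} fixes notation, and Section~\ref{S3} treats the resolvent kernel and the tail of a wave, following ideas in \cite{BL,BEP,A,EW}. In Section~\ref{S4} we go through the method of moving planes as in \cite{CLO,BEP}, with an additional step that covers waves of height $\frac c2$. The main result, Theorem~\ref{main}, is proved in Section~\ref{S5}. We use the familiar fact that $-\phi'$ is the principal odd eigenfunction of the linearized equation (see, e.g., \cite{FL}). We show that if $\phi$ satisfies the desired inequalities up to some order, then the linearized operator preserves a cone of functions which encodes the next order. The eigenfunction must lie in that cone, and this closes an induction. Cones preserved by Green's operators are a classical theme of total positivity \cite{Ka}, and complete monotonicity in a hyperbolic variable was studied by Bondesson \cite{Bo}.

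Section~\ref{S6} concerns sharpness. We prove \eqref{intro2} and deduce that the factor $\sech^2$ is optimal. We also disprove two natural analogues of \eqref{intro} in the variable $x$: a highest wave is not completely monotone on $(0,\infty)$, and tall smooth waves are not bell-shaped in the strong sense of \cite{KS}. We do not determine the number of inflection points of a smooth wave, although we confine them to an explicit interval. Three technical lemmata are placed in an appendix.

\section{Preliminaries}\label{S2}

We write $\widehat f(\xi)=\int_\R f(x)e^{-ix\xi}\dd x$. The steady form of \eqref{W} is
\begin{equation}\label{steady}
-c\phi+\phi^2+K*\phi=0.
\end{equation}
\emph{In what follows, a solitary wave is a continuous function $\phi\not\equiv0$ which tends to zero at infinity and solves \eqref{steady} for some $c>1$.} The symbols $\lesssim$, $\gtrsim$ and $\eqsim$ indicate bounds up to positive constants. These may depend on the wave unless otherwise stated.

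By \cite[Section 2]{EW}, the kernel $K$ is even and positive, has unit integral, and is completely monotone on $(0,\infty)$. It decays exponentially along with its derivatives, and $K(x)-(2\pi|x|)^{-1/2}$ extends smoothly to $\R$. Thus $K\in L_{3/2}(\R)$ and
\begin{equation}\label{K}
|K^{(j)}(x)|\lesssim|x|^{-\frac12-j}\quad(j=0,1,2),\qquad -K'(x)\gtrsim x^{-\frac32}\quad(0<x\le4).
\end{equation}
If $J$ is an even kernel and $f$ is odd, then
\[
J*f(x)=\int_0^\infty J^-(x,y)f(y)\dd y,\qquad J^-(x,y):=J(x-y)-J(x+y).
\]
We identify functions on $(0,\infty)$ with odd functions when using this formula. If $J$ is strictly decreasing on $(0,\infty)$, then $J^-(x,y)>0$ for $x,y>0$.

Two classical theorems will be used; see \cite[Chapters 1, 2, 6, 7]{SSV}. A smooth function $F$ on $(0,\infty)$ is \emph{completely monotone} if $(-1)^jF^{(j)}\ge0$ for all $j\in\N_0$. By Bernstein's theorem, these are exactly the Laplace transforms of positive measures on $[0,\infty)$, and the class is closed under finite pointwise limits. Next, let $h$ be holomorphic on $\C\setminus(-\infty,0]$, nonnegative on $(0,\infty)$ with $h(+\infty)=0$, and such that $\Ima h\le0$ in the upper half-plane. Then $h$ is a \emph{Stieltjes function},
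\begin{equation}\label{St}
h(s)=\int_{[0,\infty)}\frac{\mathrm d\rho(t)}{s+t^2},\qquad\rho\ge0.
\end{equation}
By the Stieltjes inversion formula, $t\notin\supp\rho$ if and only if $h$ extends holomorphically across $-t^2$. Moreover, suppose that two such functions satisfy $h_2=gh_1$, where $g$ is holomorphic near $\{-t^2:t\in I\}$ and real on this set, and $I$ is an open interval. Then $\mathrm d\rho_2=g(-t^2)\dd\rho_1$ on $I$.

\section{Decay of solitary solutions}\label{S3}

Put $M(t)=(\tan t/t)^{1/2}$ wherever $\tan t/t>0$, and define $\delta\in(0,\frac\pi2)$ by $M(\delta)=c$. Then $c-1=\frac16\delta^2+O(\delta^4)$ as $c\to1$. As in \cite{BEP}, let $H_c$ be the kernel with symbol $m/(c-m)$. On $L_\infty(\R)$ the operator $f\mapsto cf-K*f$ has the inverse $f\mapsto c^{-1}(f+H_c*f)$. A solitary wave therefore satisfies
\begin{equation}\label{conv}
\phi(c-\phi)=K*\phi=H_c*\phi^2.
\end{equation}

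\subsection{The kernel $H_c$}
Let $E_t(x)=e^{-t|x|}/(2t)$ be the Green's function of $t^2-\partial_x^2$.

\begin{lem}\label{kernel}
There are a number $a>0$ and a positive measure $\rho$ such that
\[
H_c=aE_\delta+R_c,\qquad R_c=\int_{[\pi/2,\infty)}E_t\dd\rho(t).
\]
Uniformly for $c\in(1,2]$, one has $a\eqsim1$, $a=6+O(\delta^2)$ and
\begin{equation}\label{R}
R_c(x)\lesssim(1+|x|^{-\frac12})e^{-\frac\pi2|x|}.
\end{equation}
\end{lem}

\begin{proof}
The function $n(s)=m(\sqrt s)$ is the principal square root of
\[
\frac{\tanh\sqrt s}{\sqrt s}=\sum_{j\ge0}\frac{2}{s+(j+\frac12)^2\pi^2}.
\]
Hence it is holomorphic off $(-\infty,-\frac{\pi^2}4]$, has negative imaginary part in the upper half-plane, and decreases from $\infty$ to $0$ on $(-\frac{\pi^2}4,\infty)$. It follows that $h=n/(c-n)$ has the form \eqref{St}. Since $n(-t^2)=M(t)$ for $0<t<\frac\pi2$, the only singularity of $h$ in $(-\frac{\pi^2}4,\infty)$ is a simple pole at $-\delta^2$, with residue $a=2c\delta/M'(\delta)$. This gives the decomposition and the claims on $a$.

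For $c\in(1,2]$ we have $0\le\widehat R_c\le\widehat R_c(0)=\frac1{c-1}-\frac a{\delta^2}\lesssim1$ and $\widehat R_c\le m/(1-m)$. Thus $\widehat R_c(\xi)\lesssim|\xi|^{-1/2}$. As $R_c$ decreases on $(0,\infty)$,
\[
rR_c(r)\lesssim\int_\R R_c(x)e^{-|x|/r}\dd x=\frac1\pi\int_\R\frac{r\widehat R_c(\xi)}{1+r^2\xi^2}\dd\xi\lesssim r^{\frac12}.
\]
Finally, $e^{\pi x/2}R_c(x)$ is nonincreasing for $x>0$, and \eqref{R} follows.
\end{proof}

In particular, $H_c$ is positive and strictly decreasing on $(0,\infty)$. Every solitary wave is positive, because $c\phi=\phi^2+H_c*\phi^2$.

\subsection{Exponential decay}
We need the decay rate of \cite{A} together with its constant.

\begin{prop}\label{decay}
Every solitary wave satisfies
\[
\lim_{x\to\infty}e^{\delta x}\phi(x)=A:=\frac{a}{2c\delta}\int_\R e^{\delta y}\phi^2(y)\dd y\in(0,\infty).
\]
\end{prop}

\begin{proof}
Fix $\nu\in(\frac\delta2,\delta)$ and put $\omega(x)=\min\{e^{\nu|x|},N\}$ for $N\ge1$. Since $\omega(x)\le e^{\nu|x-y|}\omega(y)$ and $e^{\nu|\cdot|}H_c\in L_1(\R)$, we have $\|\omega\phi\|_\infty\le C\|\omega\phi^2\|_\infty$ with $C$ independent of $N$. Choose $r$ such that $C\phi\le\frac12$ for $|x|\ge r$. Then $\|\omega\phi\|_\infty\le2Ce^{\nu r}\|\phi\|_\infty^2$, and $N\to\infty$ gives $\phi\lesssim e^{-\nu|x|}$.

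Consequently $e^{\delta x}\phi^2$ is integrable and vanishes at $\pm\infty$. As $e^{\delta x}R_c$ is integrable, $e^{\delta x}(\phi^2+R_c*\phi^2)\to0$. The remaining term $e^{\delta x}aE_\delta*\phi^2$ tends to $cA$ by dominated convergence.
\end{proof}

\section{Symmetry of solitary waves}\label{S4}

The next proposition is the symmetry theorem of \cite{BEP}. We give a proof, since we need it without any condition on the height of the wave. The same difficulty was addressed for the Degasperis--Procesi equation in \cite{P}.

\begin{prop}\label{sym}
After a translation, a solitary wave is even and strictly decreasing on $[0,\infty)$. It satisfies $c-1<\phi(0)\le\frac c2$, and hence $c<2$.
\end{prop}

\begin{proof}
For $\lambda\in\R$ and $x>0$ put
\[
d_\lambda(x)=\phi(\lambda+x)-\phi(\lambda-x),\qquad s_\lambda(x)=\phi(\lambda+x)+\phi(\lambda-x),
\]
and let $\Omega_\lambda=\{x>0:d_\lambda(x)<0\}$. By \eqref{conv},
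\begin{equation}\label{refl}
(c-s_\lambda)d_\lambda=K*d_\lambda=H_c*(s_\lambda d_\lambda).
\end{equation}
This has two consequences.
\begin{itemize}
\item[(a)] If $d_\lambda\ge0$ and $d_\lambda\not\equiv0$, then $d_\lambda>0$ and $s_\lambda<c$ on $(0,\infty)$.
\item[(b)] If, for some $\gamma>0$, one has $s_\lambda\le c-\gamma$ on $\Omega_\lambda$ and
\[
\sup_x\int_{\Omega_\lambda}H_c(x-y)s_\lambda(y)\dd y<\gamma,
\]
then $\Omega_\lambda=\emptyset$.
\end{itemize}
Here (a) follows from $K^->0$. For (b), take the supremum over $x\in\Omega_\lambda$ in $\gamma|d_\lambda(x)|\le\int_{\Omega_\lambda}H_c(x-y)s_\lambda(y)|d_\lambda(y)|\dd y$.

On $\Omega_\lambda$ we have $s_\lambda(x)\le2\phi(\lambda-x)$, so (b) applies for all sufficiently negative $\lambda$. Let $\lambda_0$ be maximal such that $d_\lambda\ge0$ for all $\lambda\le\lambda_0$. It is finite, since $\phi$ is nondecreasing on $(-\infty,\lambda_0)$. Suppose that $d:=d_{\lambda_0}\not\equiv0$. By (a), $d>0$ and $\phi(\lambda_0)\le\frac c2$.

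If $\phi(\lambda_0)<\frac c2$, there is $\gamma>0$ with $s_\lambda\le c-\gamma$ on $(0,\infty)$ for all $\lambda$ near $\lambda_0$. Given $\e>0$, the set $\Omega_\lambda$ misses $[\e,1/\e]$ when $\lambda$ is close enough to $\lambda_0$. The integral in (b) is then at most
\[
c\int_{-\e}^\e H_c(y)\dd y+\|H_c\|_{L_1}\sup_{y>1/\e}s_\lambda(y),
\]
which is less than $\gamma$ for small $\e$. This contradicts the maximality of $\lambda_0$.

If $\phi(\lambda_0)=\frac c2$, Lemma~\ref{A1} gives $d(x)\lesssim\sqrt x$ and $c-s_{\lambda_0}(x)\lesssim\sqrt x$. By \eqref{K}, $K^-(x,y)\gtrsim xy^{-3/2}$ for $0<x<y\le2$. Hence \eqref{refl} yields
\[
d(x)\gtrsim\sqrt x\int_x^2y^{-\frac32}d(y)\dd y,\qquad0<x\le1.
\]
This gives first $d(x)\gtrsim\sqrt x$ and then $d(x)\gtrsim\sqrt x\log\frac1x$, again a contradiction.

So $\phi$ is even about $\lambda_0$, and we translate so that $\lambda_0=0$. A decaying function has no second axis of symmetry, so (a) applies to every $\lambda<0$. Thus $\phi$ is strictly increasing and at most $\frac c2$ on $(-\infty,0]$. Finally, $\phi(0)(c-\phi(0))=K*\phi(0)<\phi(0)$.
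\end{proof}

\emph{From now on the crest is at the origin.} Since $\phi$ has bounded variation, $K*\phi$ is absolutely continuous. Hence
\begin{equation}\label{root}
\phi=\tfrac c2-\big(\tfrac{c^2}4-K*\phi\big)^{\frac12}
\end{equation}
is locally absolutely continuous for $x\ne0$. By continuity and monotonicity it is absolutely continuous on $\R$. The slope $p:=-\phi'$ is odd and integrable, and \eqref{conv} gives
\begin{equation}\label{slope}
(c-2\phi)p=K*p=H_c*(2\phi p)
\end{equation}
almost everywhere. In particular, $p>0$ almost everywhere on $(0,\infty)$.

\section{Complete monotonicity of solitary waves}\label{S5}

\subsection{The slope as a principal eigenfunction}
For a cusped wave the factor $c-2\phi$ in \eqref{slope} vanishes at the crest. We therefore work in a weighted space and avoid compactness. Set
\[
X=L_2\big((0,\infty),\,2\phi(c-2\phi)\dd x\big),\qquad Bv=\frac{H_c*(2\phi v)}{c-2\phi}.
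\]
By Lemma~\ref{A2} we have $p\in X$, and \eqref{slope} reads $Bp=p$.

\begin{lem}\label{PF}
The operator $B$ is bounded on $X$, and for every $v\in X$,
\[
B^Nv\to\frac{\langle v,p\rangle_X}{\|p\|_X^2}\,p\quad\text{in $X$ as }N\to\infty.
\]
\end{lem}

\begin{proof}
The kernel $j(x,y)=H_c^-(x,y)(2\phi p)(x)(2\phi p)(y)$ is symmetric and positive almost everywhere, and $\int_0^\infty j(\cdot,y)\dd y=2\phi(c-2\phi)p^2$. By Schur's test, $B$ is self-adjoint with $\|B\|\le1$. For $v=gp\in X$,
\[
\|v\|_X^2\pm\langle Bv,v\rangle_X=\frac12\iint j(x,y)\big(g(x)\pm g(y)\big)^2\dd x\dd y.
\]
So $-1$ is not an eigenvalue of $B$, and the eigenspace for $1$ is spanned by $p$. The claim follows from the spectral theorem.
\end{proof}

\subsection{A family of invariant cones}
For $k\in\N_0$ and $\alpha\ge0$, let $\M_k^\alpha$ be the set of $V\in L_{1,\mathrm{loc}}(1,\infty)$ such that
\[
w^{j+\alpha}(-\partial_w)^jV(w)\quad\text{is nonnegative and nonincreasing for }j=0,\dots,k.
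\]
Derivatives are taken in the sense of distributions. Those of order at most $k$ are then locally bounded functions. We record three properties.
\begin{itemize}
\item[(M1)] $\M_k^\alpha$ is a closed convex cone in $L_{1,\mathrm{loc}}(1,\infty)$. It contains every locally integrable superposition of its elements with respect to a positive measure.
\item[(M2)] $\M_k^\alpha\cdot\M_k^\beta\subset\M_k^{\alpha+\beta}$, $\ \M_k^\alpha\subset\M_k^0$ and $1\in\M_k^0$.
\item[(M3)] $V\in\M_{k+1}^1$ if and only if $V\in\M_0^1$ and $-V'\in\M_k^2$.
\end{itemize}
Property (M1) holds because the cone is defined by linear inequalities against test functions. Property (M2) follows from Leibniz's rule, and (M3) from the definition.

Fix $\kappa\in(0,\frac\delta2]$. We use
\[
w=w(x)=\cosh^2(\kappa x)
\]
as a coordinate on $(0,\infty)$, and write $w'=\mathrm dw/\mathrm dx$.

\begin{lem}\label{inv}
Let $W\in\M_k^3$ and let $g$ be the odd function $w'W(w)$. If $H_c*g$ is locally integrable on $(0,\infty)$, then $H_c*g=w'V(w)$ with $V\in\M_k^2$.
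\end{lem}

\begin{proof}
Assume first that
\begin{equation}\label{reg}
W\in C^\infty([1,\infty)),\qquad W^{(j)}(w)=O(w^{-j-3})\quad\text{for all }j\in\N_0.
\end{equation}
By Lemma~\ref{kernel} and (M1), it suffices to prove the claim with $E_t$ in place of $H_c$, where $t\ge\delta\ge2\kappa$. After rescaling $x$ we may assume that $2\kappa=1$ and $t\ge1$. Then
\[
(w')^2=w(w-1),\qquad w''=w-\tfrac12,\qquad w'''=w'.
\]
The function $g$ is smooth and odd on $\R$, and all its derivatives are $O(e^{-2|x|})$. So $v=E_t*g$ is smooth and odd, and all its derivatives are $O(e^{-|x|})$. Write $v=w'V(w)$, and put $V_j=(-\partial_w)^jV$ and $W_j=(-\partial_w)^jW$. The operator $\partial_w=(w')^{-1}\partial_x$ maps smooth even functions to smooth even functions and gains a factor $e^{-|x|}$ at infinity. Hence $w^{j+2}V_j$ is bounded on $[1,\infty)$.

The equation $t^2v-v''=g$, differentiated $j$ times with respect to $w$ after division by $w'$, becomes
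\[
-w(w-1)V_j''-(2j+3)(w-\tfrac12)V_j'+\big(t^2-(j+1)^2\big)V_j=W_j.
\]
Fix $j\le k$, and set $\ell=j+2$ and $Q=w^\ell V_j$. Then
\[
-w(w-1)Q''+(w-\ell-\tfrac12)Q'+\Big(t^2-1+\frac{3\ell}{2w}\Big)Q=w^\ell W_j.
\]
This can be written as $(\varpi Q')'=b\,(Q-f)$, where
\[
\varpi=\frac{(w-1)^{\ell-\frac12}}{w^{\ell+\frac12}},\qquad
b=\varpi\,\frac{(t^2-1)w+\frac32\ell}{w^2(w-1)},\qquad
f=\frac{w^{j+3}W_j}{(t^2-1)w+\frac32\ell}.
\]
Since $t\ge1$ and $W\in\M_k^3$, the function $b$ is positive, and $f$ is nonnegative and nonincreasing. Moreover, $1/\varpi$ is integrable neither at $1$ nor at $\infty$. By Lemma~\ref{A3}, $Q$ is nonnegative and nonincreasing. Thus $V\in\M_k^2$.

For general $W$, let $W^\e(w)=\int W(\tau w)\chi_\e(\tau)\dd\tau$, where $\chi_\e\ge0$ is smooth, has unit integral, and is supported in $(1+\e,1+2\e)$. Then $W^\e\in\M_k^3$. It satisfies \eqref{reg}, because $w^3W$ is bounded on $[1+\e,\infty)$. Since $W$ is nonincreasing, $0\le W^\e\le W$ and $W^\e\to W$ almost everywhere. Dominated convergence gives $H_c*(w'W^\e(w))\to H_c*g$ in $L_{1,\mathrm{loc}}(0,\infty)$, and (M1) concludes the proof.
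\end{proof}

Define $\Phi_\kappa$ by $\phi(x)=\Phi_\kappa(w(x))$, so that $p=-w'\Phi_\kappa'(w)$. The two preceding lemmata combine to give the induction step.

\begin{prop}\label{step}
Let $0<\kappa\le\frac\delta2$ and $k\in\N_0$. If $\Phi_\kappa\in\M_k^1$, then $\Phi_\kappa\in\M_{k+1}^1$.
\end{prop}

\begin{proof}
Let $\mathcal C$ be the set of $v\in X$ of the form $w'V(w)$ with $V\in\M_k^2$. It is a closed cone in $X$. For $v\in\mathcal C$ we have $2\Phi_\kappa V\in\M_k^3$, and $H_c*(2\phi v)=(c-2\phi)Bv$ is locally integrable. By Lemma~\ref{inv}, this function equals $w'\widetilde V(w)$ with $\widetilde V\in\M_k^2$. Since $2\phi<c$ for $x>0$,
\[
\frac1{c-2\Phi_\kappa}=\sum_{i\ge0}\frac{(2\Phi_\kappa)^i}{c^{i+1}}\in\M_k^0.
\]
Hence $B\mathcal C\subset\mathcal C$ by (M2). The cone $\mathcal C$ contains the positive function $w'w^{-2}$, so Lemma~\ref{PF} gives $p\in\mathcal C$. That is, $-\Phi_\kappa'\in\M_k^2$, and (M3) applies.
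\end{proof}

\subsection{The main theorem}
To start the induction we need $\cosh^2(\kappa x)\phi(x)$ to be nonincreasing. We prove this by continuation in $\kappa$.

\begin{prop}\label{base}
One has $\Phi_\kappa\in\M_0^1$ for all $\kappa\in(0,\frac\delta2]$.
\end{prop}

\begin{proof}
The assertion is equivalent to
\begin{equation}\label{first}
p\ge2\kappa\tanh(\kappa x)\,\phi\qquad\text{almost everywhere on }(0,\infty).
\end{equation}
By \eqref{slope} and Lemma~\ref{kernel}, $p\ge p_0:=\frac acE_\delta*(2\phi p)$ on $(0,\infty)$. Since
\[
E_\delta^-(x,y)=\delta^{-1}\sinh(\delta\min\{x,y\})\,e^{-\delta\max\{x,y\}},
\]
we have $p_0(x)\gtrsim x$ for $x\le1$. Moreover, $e^{\delta x}p_0(x)$ increases to
\[
\frac a{c\delta}\int_0^\infty\sinh(\delta y)\,2\phi p\dd y=\frac ac\int_0^\infty\cosh(\delta y)\phi^2\dd y=\delta A.
\]
Together with Proposition~\ref{decay} this gives
\begin{equation}\label{p0}
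p_0/\phi\gtrsim\min\{x,1\},\qquad\lim_{x\to\infty}p_0/\phi=\delta.
\end{equation}
So \eqref{first} holds for small $\kappa$. Its right-hand side is continuous and increasing in $\kappa$, so the admissible $\kappa\le\frac\delta2$ form an interval $(0,\kappa_*]$.

Suppose that $\kappa_*<\frac\delta2$. Put $T=\sech^2(\kappa_*x)$ and $P=p/|T'|=-w^2\Phi_{\kappa_*}'$. By Proposition~\ref{step} with $k=0$, the positive function $P$ is nonincreasing. We have
\[
\phi(x)=\int_x^\infty|T'|P\dd y,\qquad q(x):=\frac{2\kappa_*\tanh(\kappa_*x)\phi(x)}{p(x)}=\frac{\phi(x)}{T(x)P(x)}.
\]
By \eqref{p0}, there is $r>0$ such that $\operatorname{ess\,sup}_{x\ge r}q<1$. Also $P(\infty)\le\phi/T\to0$, so we may choose $r'>r$ with $P(r')\le\frac12P(r)$. For $x\le r$,
\[
\phi(x)\le P(x)\big(T(x)-T(r')\big)+\tfrac12P(x)T(r'),
\]
and hence $q(x)\le1-\frac12T(r')$. Thus $\theta:=\operatorname{ess\,sup}q<1$. For $\kappa_*<\kappa\le\kappa_*/\sqrt\theta$, the concavity of $\tanh$ gives
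\[
2\kappa\tanh(\kappa x)\phi\le(\kappa/\kappa_*)^2\,2\kappa_*\tanh(\kappa_*x)\phi\le p.
\]
This contradicts the definition of $\kappa_*$.
\end{proof}

In the rest of the paper we write
\[
S(x)=\sech^2(\delta x/2),\qquad\text{so that}\qquad S''=\delta^2\big(S-\tfrac32S^2\big).
\]

\begin{thm}[Complete monotonicity of solitary waves]\label{main}
Let $c>1$, and let $\phi\not\equiv0$ be a continuous solution of \eqref{steady} tending to zero at infinity. Let $\delta\in(0,\frac\pi2)$ satisfy $\tan\delta=c^2\delta$. After a translation, $\phi$ is even. For $\kappa>0$, a representation
\begin{equation}\label{rep}
\phi(x)=\sech^2(\kappa x)\int_{[0,\infty)}e^{-t\sinh^2(\kappa x)}\dd\mu_\kappa(t),\qquad x\in\R,
\end{equation}
with a finite positive measure $\mu_\kappa$ exists if and only if $\kappa\le\frac\delta2$. Moreover, $\mu_{\delta/2}(\{0\})=\frac A4>0$ and $\mu_{\delta/2}((0,\infty))>0$.
\end{thm}

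\begin{proof}
Let $\kappa\le\frac\delta2$. By Propositions~\ref{base} and~\ref{step}, $\Phi_\kappa\in\M_k^1$ for all $k$. In particular, $\Phi_\kappa$ is smooth on $(1,\infty)$, and for every $j\in\N_0$,
\[
(-\partial_w)^{j+1}(w\Phi_\kappa)=-w^{-j}\partial_w\big(w^{j+1}(-\partial_w)^j\Phi_\kappa\big)\ge0.
\]
So $w\Phi_\kappa$ is a completely monotone function of $w-1=\sinh^2(\kappa x)$. Bernstein's theorem gives \eqref{rep}, with total mass $\phi(0)$. If $\kappa>\frac\delta2$, then $\cosh^2(\kappa x)\phi$ is unbounded by Proposition~\ref{decay}, and \eqref{rep} is impossible.

Letting $x\to\infty$ gives $\mu_{\delta/2}(\{0\})=\frac A4$. If this were the whole mass, then $\phi=\frac A4S$, and \eqref{steady} would give
\[
(c-m)\widehat S=\frac{A}{6\delta^2}(\xi^2+\delta^2)\widehat S.
\]
As $\widehat S$ has no real zeros and $m$ is bounded, this is impossible.
\end{proof}

\begin{cor}\label{cor}
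Every solitary wave has the following properties.
\begin{itemize}
\item[(i)] For $x>0$ one has $\phi'<-\delta\tanh(\delta x/2)\phi$ and $\frac A4S<\phi<\phi(0)S$.
\item[(ii)] $\phi$ is a strictly convex function of $S$, and $\phi''(x)>0$ whenever $\cosh(\delta x)\ge2$.
\item[(iii)] $\phi(x)=\int_{(0,\infty)}e^{-tx^2}\dd\mu_0(t)$ for a finite positive measure $\mu_0$. Hence $\widehat\phi$ is positive and strictly decreasing on $(0,\infty)$, and $\phi$ extends holomorphically to the sector $|\arg x|<\frac\pi4$, where $|\phi|\le\phi(0)$.
\end{itemize}
\end{cor}

\begin{proof}
Take $\kappa=\frac\delta2$ and $F=w\Phi_\kappa$. By Theorem~\ref{main}, $F'<0<F''$. The first inequality is (i). The function $P=\mathrm d\phi/\mathrm dS=F-wF'$ is positive and satisfies $\partial_wP=-wF''<0$. So $\phi$ is strictly convex in $S=1/w$. Also $-\phi'=|S'|P$ has negative derivative where $S''\ge0$, that is, where $\cosh(\delta x)\ge2$. This proves (ii).

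For (iii), the functions
\[
s\mapsto(1+\kappa^2s)\,\phi\big(\kappa^{-1}\operatorname{arsinh}(\kappa\sqrt s)\big)
\]
are completely monotone by \eqref{rep}, and converge pointwise to $\phi(\sqrt s)$ as $\kappa\to0$. Apply Bernstein's theorem. The measure has no mass at $0$ because $\phi$ decays.
\end{proof}

\section{Sharpness}\label{S6}

\subsection{Comparison with the KdV soliton}
Corollary~\ref{cor} leads to a relative estimate which is valid throughout the tails and at all amplitudes.

\begin{thm}[Uniform decay]\label{unif}
There is an absolute constant $C$ such that every solitary wave satisfies
\[
\Big|\log\frac{\phi(x)}{\frac32(c-1)S(x)}\Big|\le C(c-1)\qquad\text{for all }x\in\R.
\]
\end{thm}

\begin{proof}
All constants in this proof are absolute. Since $c<2$, we have $\phi\le1$ and $c-1\eqsim\delta^2$, and $\delta$ stays away from $\frac\pi2$.

We first show that $\phi\eqsim\delta^2S$. Put $N=\int_\R e^{-\delta|y|}\phi^2\dd y$. Then
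\begin{equation}\label{low}
\phi\ge\tfrac acE_\delta*\phi^2\gtrsim\delta^{-1}Ne^{-\delta|x|}.
\end{equation}
Inserting this into the definition of $N$ gives $N\lesssim\delta^3$. At the crest, \eqref{conv} and \eqref{R} give, for any $r\in(0,1]$,
\[
\tfrac12\phi(0)\le H_c*\phi^2(0)\lesssim\delta^{-1}N+r^{\frac12}\phi(0)+r^{-\frac12}N.
\]
Fixing $r$ small, we obtain $\phi(0)\lesssim N/\delta\lesssim\delta^2$. Since $N\le2\phi(0)^2/\delta\lesssim N^2/\delta^3$, also $N\gtrsim\delta^3$. Now \eqref{low} and Corollary~\ref{cor}(i) show that $\phi\eqsim\delta^2S$.

It remains to treat small $\delta$. Let $v=\frac acE_\delta*\phi^2$. It is even and $C^2$, and $v'=-p_0<0$ on $(0,\infty)$. From \eqref{R} and $S(x-y)\le e^{\delta|y|}S(x)$ we get
\[
0\le c(\phi-v)=\phi^2+R_c*\phi^2\lesssim\delta^4S.
\]
Hence $\phi=(1+O(\delta^2))v$ and
\[
\delta^2v-v''=\tfrac ac\phi^2=(6+O(\delta^2))v^2.
\]
Multiply by $v'$ and integrate over $(x,\infty)$. This gives $(v')^2=\delta^2v^2-(4+O(\delta^2))v^3$, and therefore $4v(0)=\delta^2(1+O(\delta^2))$. For $\eta=v/v(0)$ we conclude that
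\[
\delta^{-2}(\eta')^2=\eta^2(1-\eta)+O(\delta^2\eta^3).
\]
Integrating over $(0,x)$ instead gives the same identity with error $O(\delta^2(1-\eta))$. As $\min\{\eta^3,1-\eta\}\lesssim\eta^3(1-\eta)$, it follows that
\[
-\eta'=\delta\,\eta\sqrt{1-\eta}\,\big(1+O(\delta^2\eta)\big),\qquad
\delta x=\int_{\eta(x)}^1\frac{\mathrm d\tau}{\tau\sqrt{1-\tau}}+O(\delta^2).
\]
Thus $\eta(x)=\sech^2(\delta x/2+O(\delta^2))=(1+O(\delta^2))S(x)$. Since $\frac14\delta^2=\frac32(c-1)(1+O(\delta^2))$, the proof is complete.
\end{proof}

There are solitary waves with speeds tending to $1$ \cite{EGW,ENW}. Consequently no better weight than $\cosh^2(\delta x/2)$ works for all waves.

\begin{cor}
Let $G\colon[0,\infty)\to(0,\infty)$. The function $G(\delta x)\phi(x)$ is nonincreasing on $[0,\infty)$ for every solitary wave if and only if $G(t)\sech^2(t/2)$ is nonincreasing.
\end{cor}

\begin{proof}
Sufficiency follows from Corollary~\ref{cor}(i). For necessity, note that $\phi(t/\delta)/\phi(0)\to\sech^2(t/2)$ as $c\to1$, by Theorem~\ref{unif}.
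\end{proof}

\subsection{Derivatives with respect to $x$}
The kernel $K$ is completely monotone in $x$, and near the cusp of a highest wave each derivative has the sign required for complete monotonicity \cite{L}. For the KdV soliton, the $k$th derivative has exactly $k$ real zeros. One might therefore expect the first pattern for highest waves and the second for all smooth waves. Both expectations are wrong. Recall that a wave with $\phi(0)<\frac c2$ is smooth on $\R$ \cite[Theorem 5.1]{EW}, and that $\frac c2-\phi(0)$ takes arbitrarily small positive values, as well as the value zero \cite{ENW}.

\begin{thm}\label{neg}
\leavevmode
\begin{itemize}
\item[(i)] No solitary wave is completely monotone on $(0,\infty)$.
\item[(ii)] There is $\e>0$ with the following property. If $\phi$ is a solitary wave with $\frac c2-\e<\phi(0)<\frac c2$, then $\phi^{(k)}$ has more than $k$ real zeros for some $k$.
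\end{itemize}
\end{thm}

\begin{proof}
(i) Suppose that $\phi(x)=\int e^{-t|x|}\dd\mu(t)$ with $\mu\ge0$. By Proposition~\ref{decay}, $\Sigma_1:=\supp\mu\subset[\delta,\infty)$ and $\mu(\{\delta\})=A$. The function $\phi^2$ corresponds to $\mu*\mu$. This measure has mass $A^2$ at $2\delta$, and its support $\Sigma_2$ satisfies $\Sigma_1+\Sigma_1\subset\Sigma_2\subset[2\delta,\infty)$. Put
\[
Y_1(s)=\int\frac{2t\dd\mu(t)}{s+t^2},\qquad Y_2(s)=\int\frac{2t\dd(\mu*\mu)(t)}{s+t^2}.
\]
With $n(s)=m(\sqrt s)$, the Fourier transform of \eqref{steady} and analytic continuation give
\begin{equation}\label{Y}
(c-n)Y_1=Y_2\qquad\text{on }\C\setminus(-\infty,0].
\end{equation}
For $t\in I_j:=(j\pi,(j+\frac12)\pi)$, $j\in\N_0$, the function $n$ is holomorphic across $-t^2$, with value $M(t)$. Hence $(c-M)\mu=\mu*\mu$ on $I_j$. Both measures are nonnegative, so
\begin{equation}\label{gap}
\Sigma_2\cap I_j\subset\Sigma_1,\qquad(\Sigma_1\cup\Sigma_2)\cap\{t\in I_j:M(t)>c\}=\emptyset.
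\end{equation}
The excluded sets contain $(\delta,\frac\pi2)$ and a left neighborhood of each point $(j+\frac12)\pi$.

In particular, $2\delta\ge\frac\pi2$. If equality held, \eqref{Y} would give
\[
\frac{\pi A^2}{\frac{\pi^2}4-t^2}\le Y_2(-t^2)=-(M(t)-c)Y_1(-t^2)\le(M(t)-c)\frac{2\delta A}{t^2-\delta^2}
\]
for $\delta<t<\frac\pi2$. This fails as $t\to\frac\pi2$, because $M(t)=O((\frac\pi2-t)^{-1/2})$. So $\frac\pi2<2\delta<\pi$. For $t\in(\frac\pi2,2\delta)$ we have $Y_2(-t^2)>0$, whereas $n(-t^2+i0)$ is imaginary and nonzero. By \eqref{Y}, $Y_1(-t^2+i0)$ is not real. Thus $(\frac\pi2,2\delta)\subset\Sigma_1$, and so $(\pi,4\delta)\subset\Sigma_2$.

Now suppose that $(j\pi,j\pi+l)\subset\Sigma_2$ for some $j\ge1$ and $l>0$. By \eqref{gap}, $l<\frac\pi2$ and this interval lies in $\Sigma_1$. Therefore $(2j\pi,2j\pi+2l)\subset\Sigma_2$. Starting from $j=1$ and $l=4\delta-\pi$, repeated doubling contradicts $l<\frac\pi2$.

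(ii) Otherwise there are smooth waves $\phi_i$, with speeds $c_i$, such that $\frac{c_i}2-\phi_i(0)\to0$ and $\phi_i^{(k)}$ has at most $k$ zeros for all $k$. By Theorem~\ref{unif}, the $c_i$ stay away from $1$ and the $\phi_i$ decay uniformly. By \eqref{root} they are equicontinuous. A subsequence therefore converges uniformly to a solitary wave $\phi$ with $\phi(0)=\frac c2$. By Corollary~\ref{cor}(iii) and Vitali's theorem, all derivatives converge locally uniformly on $(0,\infty)$.

By (i), there is a smallest $k$ such that $(-1)^k\phi^{(k)}(x_1)<0$ for some $x_1>0$, and $k\ge2$. The nonnegative function $(-1)^{k-1}\phi^{(k-1)}$ is unbounded near $0$, since $\phi$ is not Lipschitz there by \eqref{cusp}. So $(-1)^k\phi^{(k)}>0$ on some open subinterval of $(0,x_1)$. By analyticity, it contains a point $x_0$ with $(-1)^j\phi^{(j)}(x_0)>0$ for all $j\le k$. For large $i$, the function $\phi_i$ satisfies the same strict inequalities at $x_0$ and $x_1$.

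We claim that $\phi_i^{(j)}$ has at least $j$ zeros in $(-x_0,x_0)$ for $1\le j\le k$. This holds for $j=1$. If it holds for some $j<k$, Rolle's theorem gives $j-1$ zeros of $\phi_i^{(j+1)}$ between those of $\phi_i^{(j)}$. There is a further one between the largest of the latter and $x_0$, since $(-1)^j\phi_i^{(j)}$ is positive and has negative derivative at $x_0$. By symmetry there is one more on the left, and the claim follows. Finally, $\phi_i^{(k)}$ also vanishes in $(x_0,x_1)$, which is a contradiction.
\end{proof}

\appendix
\section{}

The first two lemmata adapt crest estimates from \cite[Section 5]{EW}. In the first, neither symmetry nor monotonicity is assumed.

\begin{lem}\label{A1}
If $\phi$ is a bounded continuous solution of \eqref{steady} and $\phi(x_0)=\frac c2$, then $|\phi(x)-\frac c2|\lesssim|x-x_0|^{1/2}$ on $\R$.
\end{lem}

\begin{proof}
Let $u=\frac c2-\phi(x_0+\cdot)$. Then $u^2=K*u-K*u(0)$, so that
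\[
u(x)^2+u(-x)^2=\int_\R D(x,y)u(y)\dd y,
\]
where $D(x,y)=K(y+x)+K(y-x)-2K(y)$. Split the integral at $|y|=2|x|$ and use \eqref{K}, with $j=0$ inside and $j=2$ outside. This gives $\int|D(x,y)||y|^\beta\dd y\lesssim|x|^{\beta+1/2}$ for $\beta\in\{0,\frac12\}$. For $\e>0$, the number $N_\e=\sup_x|u(x)|/(|x|^{1/2}+\e)$ is finite, and
\[
u(x)^2\lesssim N_\e\big(|x|+\e|x|^{\frac12}\big)\le N_\e\big(|x|^{\frac12}+\e\big)^2.
\]
Hence $N_\e\lesssim1$, uniformly in $\e$.
\end{proof}

\begin{lem}\label{A2}
Let $\phi$ be a solitary wave with its crest at the origin, and let $p=-\phi'$. Then
\begin{equation}\label{cusp}
\tfrac c2-\phi(x)\gtrsim\sqrt x\qquad\text{for }0<x\le1,
\end{equation}
and $\int_\R(c-2\phi)p^2\dd x<\infty$.
\end{lem}

\begin{proof}
Let $u=\frac c2-\phi$, so that $2up=K*p$. Integration over $[\frac x2,x]$ gives
\[
2u(x)\int_{x/2}^xp\dd y\ge\frac x2\big(K(\tfrac x2)-K(x)\big)\int_{x/2}^xp\dd y,
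\]
and \eqref{cusp} follows from \eqref{K}.

By Young's inequality, $\int2up^2=\int p\,K*p\le\|K\|_{L_{3/2}}\|p\|_{L_{3/2}}^2$. So it suffices to prove that $p\in L_{3/2}(\R)$. Since $K*p\in L_{3/2}(\R)$, only a neighborhood of the origin needs attention, and only if $u(0)=0$. In that case $\int_0^rp\dd y=u(r)\lesssim\sqrt r$ for all $r>0$, by Lemma~\ref{A1}. For $r\le1$ and $x\in[\frac r2,r]$, \eqref{cusp} and \eqref{K} give
\[
\sqrt r\,p(x)\lesssim\int_0^{2r}K(x-y)p(y)\dd y+r\int_{2r}^\infty y^{-\frac32}p(y)\dd y.
\]
The last term is $O(1)$, by summation over dyadic intervals. The $L_{3/2}(\frac r2,r)$-norm of the first is at most $\|K\|_{L_{3/2}(-2r,2r)}u(2r)\lesssim r^{2/3}$. Hence $\|p\|_{L_{3/2}(r/2,r)}\lesssim r^{1/6}$, which is summable over $r=2^{-i}$.
\end{proof}

\begin{lem}\label{A3}
Let $\varpi,b,f$ be smooth on $(1,\infty)$, with $\varpi,b>0$ and $f$ nonnegative and nonincreasing. Assume that $1/\varpi$ is integrable at neither endpoint. Then every bounded solution of $(\varpi Q')'=b\,(Q-f)$ is nonnegative and nonincreasing.
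\end{lem}

\begin{proof}
Suppose that $Q'(w_0)>0$, and let $I$ be the component of $\{Q'>0\}$ containing $w_0$. The function $Q-f$ increases on $I$. If $(Q-f)(w_0)\ge0$, then $\varpi Q'\ge(\varpi Q')(w_0)>0$ on the part of $I$ to the right of $w_0$. So $I$ extends to $\infty$ and $Q$ is unbounded. If $(Q-f)(w_0)\le0$, the same bound holds to the left of $w_0$. So $I$ extends to $1$, and again $Q$ is unbounded. Hence $Q'\le0$.

If $Q(w_0)<0$, then $Q-f<0$ on $[w_0,\infty)$. There $\varpi Q'$ is nonpositive and strictly decreasing, which forces $Q\to-\infty$. Hence $Q\ge0$.
\end{proof}

\end{document}
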